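# On the flat limit of quantum fields in anti-de Sitter spacetime: the S-matrix from the conformal boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show, without perturbation theory, that the S-matrix of a scalar quantum field in Minkowski spacetime is recovered from the conformal theory on the boundary of anti-de Sitter spacetime, in the limit of infinite radius. We assume the Wightman axioms, energy bounds uniform in the radius, and that the particle is dual to a single boundary primary. For massless particles we prove that boundary operators, smeared over two thin time bands, converge to the incoming and outgoing fields. For both massless and massive particles, in any number, we prove that the evolution over half an anti-de Sitter period converges to the S-matrix. As a consequence we obtain the partial wave amplitudes from the scaling dimensions of boundary primaries.

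## 1. Introduction

Quantum field theory in anti-de Sitter (AdS) spacetime is one of the few settings in which holographic ideas can be turned into theorems. Dappiaggi and Ferreira [8] constructed the algebra of observables of the free scalar field and analysed its ground states. They named the application of the algebraic approach to the AdS/CFT correspondence as the long-term aim. The linear theory has since been extended to asymptotically AdS backgrounds [11, 13]. For interacting fields, Rehren [27] identified the algebras of bulk wedges with those of a conformal net, and Bertola, Bros, Moschella and Schaeffer [3] showed that boundary limits of bulk correlation functions define conformal fields. These results are kinematical. They do not say how the boundary theory encodes the bulk interaction.

The basic dynamical prediction goes back to Polchinski [25] and Susskind [29]: as the AdS radius $R$ tends to infinity, boundary correlation functions should yield the S-matrix of the Minkowski theory. It has been developed and tested through Witten diagrams and wave packet arguments [12, 15, 19, 24], and possible obstructions were discussed in [14]. A companion prediction relates anomalous dimensions to phase shifts [7, 23], much as Lüscher's formula does in a periodic box [21]. The contraction of the relevant representations was recently revisited in [22].

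The closest non-perturbative work that we know is [6, 20, 28]. It starts from conformal four-point functions and argues, under spectral and boundedness assumptions, that their limit defines an amplitude with the expected analyticity and unitarity properties. It does not identify this amplitude with the S-matrix of a local Minkowski theory.

The obstacle is an exchange of limits. The AdS theory approximates the Minkowski one only on bounded regions, with no rate of convergence. The boundary is reached, and the particles turn around, only after a time of order $R$.

In this paper we justify the exchange. Let $D_R$ be the dilatation operator of the boundary theory and $\Delta_R$ the dimension of the primary dual to the particle. We prove the following.

1. For massless particles in bulk dimension at least four, the boundary field smeared around $t=\pm\pi R/2$ converges to the outgoing and incoming field. The generating functional of its correlation functions converges to that of the S-matrix (Theorem 4.3). No spectral gap is assumed.
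2. For these particles, and for massive particles in any dimension, $e^{-i\pi(D_R-n\Delta_R)}$ converges strongly on outgoing $n$-particle states. Up to reversal of the momenta, its matrix elements converge to those of the S-matrix, inelastic processes included (Theorem 4.5).
3. The partial wave $S_\ell(M)$ is a local average of $e^{-i\pi(\Delta'-2\Delta_R-\ell)}$ over primaries of spin $\ell$ and dimension $\Delta'\approx MR$. In the elastic region this gives $\Delta'=2\Delta_R+2n+\ell-\frac2\pi\delta_\ell+o(1)$ (Theorem 4.6).

The massless case rests on an idea of Buchholz [4]: an outgoing field is determined by its one-particle vector and by the fact that it commutes with the observables in a forward light cone. We observe that boundary operators have the same commutation property exactly, at finite $R$. The massive case follows Hepp's version of Haag–Ruelle theory [17]. We apply it to explicit AdS wave packets, which can be followed from one collision to the next with errors uniform in $R$.

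Like the Haag–Ruelle theorem, our results are model independent. We do not verify their hypotheses for a specific interacting model, and we do not assume asymptotic completeness.

The paper is organized as follows. Section 2 fixes the geometry. Section 3 contains the assumptions and the one-particle analysis. In Section 4 we construct the massless asymptotic fields and then prove the three results above, in the order stated. Section 5 lists what remains open.

## 2. Anti-de Sitter and its flat limit

We realize the universal cover of $\mathrm{AdS}_{d+1}$ of radius $R$ on $\mathbb R^{1+d}$, with coordinates $(t,\mathbf x)$ and $\mathbf x=r\hat x$. The covering map onto the quadric $-(y^0)^2+|\mathbf y|^2-(y^{d+1})^2=-R^2$ is
$$y^{d+1}+iy^0=\sqrt{R^2+r^2}\,e^{it/R},\qquad \mathbf y=\mathbf x .$$
With $r=R\tan\rho$, the metric is
$$ds^2=\frac{-dt^2+R^2d\rho^2+R^2\sin^2\!\rho\,d\hat x^2}{\cos^2\rho}.$$
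The volume element is $dt\,d^dx$ for every $R$, and the metric converges locally to the Minkowski one. The conformal boundary is $\rho=\pi/2$. Setting $\mathbf z=R\sin\rho\,\hat x$, every causal curve satisfies
$$R\,|d\rho|\le|dt|,\qquad |d\mathbf z|\le|dt| .\tag{2.1}$$

The Killing fields are $Z_{AB}=y_A\partial_B-y_B\partial_A$. The coefficients of $R^{-1}Z_{AB}$ are fixed smooth functions of $(t/R,\mathbf x/R)$, periodic in the first variable. The wave operator is
$$\Box_R=\sum_{A<B}\pm\,(R^{-1}Z_{AB})^2 .\tag{2.2}$$
For $\mu,\mu'\le d$, the fields $Z_{\mu\mu'}$ and $R^{-1}Z_{\mu,d+1}$ converge locally smoothly to the Poincaré generators.

Let $G$ be the universal cover of $SO_0(2,d)$. In a unitary representation of $G$ we denote the generator of time translations by $H$. Then $D=RH$ is the dilatation operator of the boundary theory. If $H\ge0$, the representation is a direct integral of lowest weight representations. Each is generated by a *primary*, that is, a rotation multiplet with lowest eigenvalue $\Delta'$ of $D$.

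We use the quadratic Casimir operator $\mathsf C_2$ and the quartic one $\mathsf C_4$, the square of the exterior product of the generators with themselves. For a symmetric traceless primary of spin $\ell'$ their eigenvalues are (see e.g. [9])
$$c_2=\Delta'(\Delta'-d)+\ell'(\ell'+d-2),\qquad c_4=(\Delta'-1)(\Delta'-d+1)\,\ell'(\ell'+d-2).\tag{2.3}$$
As $R\to\infty$, the operator $R^{-2}\mathsf C_2$ contracts to the squared mass, and $R^{-2}\mathsf C_4$ to the square of the Pauli–Lubanski tensor. For mass $M>0$ and spin $\ell$ these equal $M^2$ and $M^2\ell(\ell+d-2)$.

## 3. Interacting scalar field in AdS

### 3.1. Regular families

From now on $R$ runs through a sequence tending to infinity, and constants $C$ do not depend on $R$.

**Definition 3.1.** A **regular family** consists, for each $R$, of a unitary representation of $G$ on a Hilbert space $\mathcal H_R$ with $H_R\ge0$, an invariant unit vector $\Omega_R$, and a Hermitian field $\Phi_R$ acting on $\mathcal H_R^\infty=\bigcap_j\operatorname{dom}H_R^j$, with the following properties.

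- **(A1)** $\Phi_R$ is a covariant scalar field. The operators $\Phi_R(F)$ and $\Phi_R(F')$ commute if no causal curve joins the supports of $F$ and $F'$.
- **(A2)** There is $k$ such that, for every $L$,
$$\|\Phi_R(F)(1+H_R)^{-k}\|\le C_L\|F\|_{C^k}$$
whenever $F$ is supported in a coordinate ball of radius one inside $\{r\le LR\}$.
- **(A3)** The Wightman functions of $\Phi_R$ converge as distributions, and the limit theory has a unique vacuum.

Condition (A2) is a uniform version of the energy bounds known from constructive field theory [16]. Since $[H_R,\Phi_R(F)]=i\Phi_R(\partial_tF)$, a partition of unity gives
$$\|(1+H_R)^j\Phi_R(F)(1+H_R)^{-j-k}\|\le C_{j,L}\,\lambda^{d+1}\|F\|_{C^{j+k}}\tag{3.1}$$
whenever $\operatorname{supp}F\subset\{r\le LR\}$ has diameter at most $\lambda$, with $\lambda\ge1$. In particular, the convergence required in (A3) always holds along a subsequence.

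By Section 2, the limit functions are Poincaré invariant and local. Positivity of the energy and (3.1) pass to the limit, and (3.1) implies temperedness. We thus obtain a Wightman theory $(\mathcal H,\Omega,\Phi)$ with Hamiltonian $H$, which we call the **flat limit**.

A *polynomial* $X$ is a finite sum of products of operators $\Phi(F)$ with $F\in C_c^\infty$. We write $X_R$ for the same expression in $\Phi_R$. The vectors $X\Omega$ are dense in $\mathcal H^\infty=\bigcap_j\operatorname{dom}H^j$, because they form a dense, time-translation invariant subspace of $\mathcal H$. By (3.1) the field extends to $\mathcal H^\infty$.

**Definition 3.2.** For $\Psi_R\in\mathcal H_R$ and $\Psi\in\mathcal H$ we write $\Psi_R\to\Psi$ if for every $\epsilon>0$ there is a polynomial $X$ with
$$\|\Psi-X\Omega\|<\epsilon,\qquad \limsup_R\|\Psi_R-X_R\Omega_R\|<\epsilon .$$

This convergence is linear, inner products converge, and every $\Psi$ is a limit. The **graph limit** of self-adjoint operators $T_R$ is the set of pairs $(\Psi,\Psi')$ for which there are vectors $\Psi_R\in\operatorname{dom}T_R$ with $\Psi_R\to\Psi$ and $T_R\Psi_R\to\Psi'$. It is a symmetric linear relation, and it is closed by a diagonal argument.

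**Lemma 3.3.**

(i) Let $\Psi_R\to\Psi\in\mathcal H^\infty$, with $\sup_R\|H_R^j\Psi_R\|<\infty$ for every $j$. Then $X_R\Psi_R\to X\Psi$ for every polynomial $X$.

(ii) Let $T$ be self-adjoint on a closed subspace $\mathcal H'\subset\mathcal H$. Suppose that the graph limit of $T_R$ contains the graph of $T$ on a core. Then $h(T_R)\Psi_R\to h(T)\Psi$ whenever $\Psi_R\to\Psi\in\mathcal H'$ and $h$ is bounded and continuous.

*Proof.* (i) Choose a polynomial $Y$ with $\|(1+H)^{2j}(\Psi-Y\Omega)\|\le\epsilon$, and put $\Psi_R'=\Psi_R-Y_R\Omega_R$. For large $R$,
$$\|(1+H_R)^j\Psi'_R\|^2\le\|\Psi_R'\|\,\|(1+H_R)^{2j}\Psi_R'\|\le C\epsilon .$$
For $j$ large enough, the claim follows from (3.1).

(ii) By hypothesis the claim holds for $h(x)=(x\pm i)^{-1}$ and a dense set of $\Psi$. It then holds for all $\Psi\in\mathcal H'$, since the resolvents are uniformly bounded. The Stone–Weierstrass theorem gives it for $h$ vanishing at infinity. The spectral measures of $\Psi_R$ are therefore tight, which gives the general case. ∎

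### 3.2. Particles and boundary operators

Given dimensions $\Delta_R$, we set $m_R^2=\Delta_R(\Delta_R-d)/R^2$ and $K=\Box_R-m_R^2$. By covariance, $R^{-2}\mathsf C_2\,\Phi_R(F)\Omega_R=\Phi_R(\Box_RF)\Omega_R$.

**Definition 3.4.** A regular family with $d\ge1$ **has a massive particle** if the following hold.

- $\Delta_R/R\to m>0$.
- There is $\kappa>0$ such that, on the closed span of the vectors $\Phi_R(F)\Omega_R$, the point $m_R^2$ has distance at least $\kappa$ from the rest of the spectrum of $R^{-2}\mathsf C_2$.
- The flat limit has a mass gap, and its two-point function has weight one on the shell of mass $m$.

The second condition says that the other primaries created by $\Phi_R$ are separated from $\Delta_R$ by a gap of order $R$. It implies
$$\|\Phi_R(KF)\Omega_R\|\le\kappa^{-N}\|\Phi_R(K^{N+1}F)\Omega_R\|\qquad\text{for all }N.\tag{3.2}$$
This inequality passes to the limit, so the mass shell is isolated in the flat two-point function.

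For the massless case we recall the one-particle structure of the free field of dimension $\Delta>d/2-1$. Put $\nu=\Delta-d/2$. Positive and negative $\nu$ correspond to the Dirichlet and Neumann ground states of [8]. Let $Y_{\ell\beta}$ be real orthonormal spherical harmonics, and set $\alpha=\ell+d/2-1$ and $\omega_{n\ell}=(\Delta+2n+\ell)/R$. In an orthonormal basis $e_{n\ell\beta}$, the free field applied to the vacuum is
$$\varphi_R(t,r\hat x)=\sum_{n,\ell,\beta}e^{i\omega_{n\ell}t}N_{n\ell}\sin^\ell\!\rho\,\cos^\Delta\!\rho\;P_n^{(\alpha,\nu)}(\cos2\rho)\,Y_{\ell\beta}(\hat x)\,e_{n\ell\beta},$$
$$N_{n\ell}^2=R^{1-d}\,\frac{n!\,\Gamma(n+\ell+\Delta)}{\Gamma(n+\alpha+1)\Gamma(n+\nu+1)} .$$
Its massless Minkowski counterpart takes values in $\mathcal K=\bigoplus_{\ell,\beta}L^2(\mathbb R_+,d\omega/2)$ and reads
$$\varphi(t,r\hat x)_{\ell\beta}(\omega)=e^{i\omega t}\,r^{1-d/2}J_\alpha(\omega r)\,Y_{\ell\beta}(\hat x).$$

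**Definition 3.5.** A regular family with $d\ge3$ **has a massless particle** if $\Delta_R\to\Delta>d/2-1$ and the following hold.

(i) The component of $\Phi_R(F)\Omega_R$ in some invariant subspace $\mathcal K_R$ is $\varphi_R(F)$, with dimension $\Delta_R$. The massless one-particle component of $\Phi(F)\Omega$ is $\varphi(F)$. Moreover $\varphi_R(F)\to\varphi(F)$.

(ii) There is a Hermitian boundary field $\mathcal O_R(t,\hat x)$, covariant under time translations and local relative to $\Phi_R$, whose domain contains the polynomial vectors, such that
$$\mathcal O_R(t,\hat x)\Omega_R=\lim_{r\to\infty}(r/R)^{\Delta_R}\varphi_R(t,r\hat x).$$

Condition (i) says that, in the limit, one primary carries the whole weight of the flat two-point function at mass zero. When $\Delta_R$ is the leading boundary exponent, $\mathcal O_R$ is the boundary value of $\Phi_R$ considered in [3].

Let $f(u,\hat x)=\sum f_{\ell\beta}(u)Y_{\ell\beta}(\hat x)$ be a finite sum, with real $f_{\ell\beta}\in C_c^\infty(\mathbb R)$ of integral zero. Write $\hat f_{\ell\beta}(\omega)=\int e^{i\omega u}f_{\ell\beta}(u)\,du$ and $\nu_R=\Delta_R-d/2$. We define
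$$T_R^\pm(f)=2^{\nu_R}\Gamma(1+\nu_R)\,R^{d/2-1-\nu_R}\int f(u,\hat x)\,\mathcal O_R\big(\pm\tfrac{\pi R}{2}+u,\hat x\big)\,du\,d\hat x,\tag{3.3}$$
$$\zeta^\pm(f)_{\ell\beta}(\omega)=e^{\pm i\pi(\Delta+\ell)/2}\,\omega^\nu\hat f_{\ell\beta}(\omega).\tag{3.4}$$
For either sign, the vectors $\zeta^\pm(f)$ form a dense real subspace of $\mathcal K$.

**Lemma 3.6.** One has $T_R^\pm(f)\Omega_R\to\zeta^\pm(f)$, and $\|H_R^jT_R^\pm(f)\Omega_R\|$ is bounded for every $j$.

*Proof.* Define an isometry $\iota_R:\mathcal K_R\to\mathcal K$ by sending $e_{n\ell\beta}$ to $\sqrt R$ times the indicator function of $[\omega_{n\ell},\omega_{n\ell}+2/R)$, in the component $(\ell,\beta)$.

Let $2n/R\to\omega>0$. Then $R^{d-1}N_{n\ell}^2\to1$. The Mehler–Heine formula [30, Thm. 8.1.1] states that
$$n^{-\alpha}P_n^{(\alpha,\nu)}\big(\cos(x/n)\big)\to(x/2)^{-\alpha}J_\alpha(x),$$
and its proof from the hypergeometric series is locally uniform in $x$ and $\nu$. Hence $\iota_R\varphi_R(F)\to\varphi(F)$ pointwise. The norms converge by Definition 3.5(i), so the convergence holds in $\mathcal K$. Since the vectors $\varphi(F)$ are dense, any sequence $\psi_R\in\mathcal K_R$ with $\iota_R\psi_R\to\psi$ in $\mathcal K$ satisfies $\psi_R\to\psi$.

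Next we use
$$P_n^{(\alpha,\nu_R)}(-1)=(-1)^n\binom{n+\nu_R}{n},\qquad e^{\pm i\pi R\omega_{n\ell}/2}=(-1)^ne^{\pm i\pi(\Delta_R+\ell)/2}.$$
The signs $(-1)^n$ cancel, and Stirling's formula shows that $\iota_RT_R^\pm(f)\Omega_R$ converges pointwise to (3.4). On the $n$-th interval it is bounded by $C\omega_{n\ell}^{\nu_R}|\hat f_{\ell\beta}(\omega_{n\ell})|$. This is bounded and rapidly decreasing, because $\hat f_{\ell\beta}(0)=0$ and $\nu>-1$. Dominated convergence proves both claims. ∎

## 4. Scattering theory in AdS

We denote by $\mathcal F$ the symmetric Fock space over the one-particle space $\mathcal K$ of the flat limit, with vacuum $\Omega$, and by $\phi(\xi)=a^*(\xi)+a(\xi)$ the Segal field. The signs $+$ and $-$ stand for outgoing and incoming.

### 4.1. Massless asymptotic fields

In this subsection we work in the flat limit of a family with a massless particle. We need Buchholz's collision theory [4] for unbounded fields, and also in odd spacetime dimensions, where Huygens' principle fails. We therefore give a proof. The uniform bound below follows the method of [5], which was applied to massless particles in [1, 10, 18].

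Let $\mathcal R$ be the space of functions $f=\partial_u^dg$ with real $g\in C_c^\infty(\mathbb R\times S^{d-1})$. Fix a real $\chi\in C_c^\infty(1,2)$ of integral one. For $s\ge1$ set
$$A_s^\pm(f)=\Phi(F_s^\pm),\qquad F_s^\pm(t,r\hat x)=s^{-1}\chi(r/s)\,r^{(1-d)/2}f(t\mp r,\hat x).$$

**Lemma 4.1.** Let $0<\delta\le1$. Suppose that $g$ is supported in a fixed interval of $u$ times a spherical cap of radius $O(\delta)$, and that its derivatives of order $i$ in the angles, and of any order in $u$, are $O(\delta^{-i})$. Then, for $s\ge1/\delta$,
$$\|(1+H)^jA_s^\pm(f)(1+H)^{-j-k-1}\|\le C_j\,\delta^{(d-1)/2}.$$
The constant is proportional to the bounds on finitely many derivatives of $g$. The estimate does not use the normalization of $\chi$.

*Proof.* Commutators with $H$ replace $f$ by its $u$-derivatives, so we may take $j=0$. A partition of unity in $r$ writes $A_s^\pm(f)$ as $s^{-1}$ times a sum of $O(s)$ operators, each localized in a shell of unit thickness. It suffices to bound one such operator $A$.

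Write $A(\tau)=e^{i\tau H}Ae^{-i\tau H}$. Then $A(\tau)=\pm\partial_\tau^dB(\tau)$, where $B$ is obtained by replacing $f$ with $g$. The test function of $B$ is a sum of $O((\delta s)^{d-1})$ pieces supported in unit balls, with derivatives $O(s^{(1-d)/2})$. Each piece is spacelike to all but $O((1+|\tau|)^{d-1})$ of the pieces translated by $\tau$ in time. Let $\Pi_E$ be the spectral projection of $H$ on $[0,E]$. By (3.1),
$$\|[B,B(\tau)]\Pi_E\|\le C\delta^{d-1}(1+|\tau|)^{d-1}(1+E)^{2k}.\tag{4.1}$$
The same bound holds for the time derivatives of $B$.

Now decompose dyadically in the energy transfer:
$$A=\sum_{n\in\mathbb Z}(A_n+A_n^*),\qquad A_n=\int2^n\varrho(2^n\tau)A(\tau)\,d\tau .$$
Here $\varrho$ is a Schwartz function, chosen so that $A_n$ lowers the energy by an amount between $2^{n-1}$ and $2^{n+1}$. The series converges on $\mathcal H^\infty$ because $A$ is a time derivative. For $n\le0$ we move $d$ derivatives onto $\varrho$, and for $n>0$ we move one derivative onto $A$. Then (4.1) gives
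$$\|[A_n,A_n^*]\Pi_E\|\le c_n:=C\delta^{d-1}\min\big(2^{n(d+1)},2^{-2n}\big)(1+E)^{2k}.$$
For $E'\le E$ put $E''=E'-2^{n-1}$. Since $A_n\Pi_{E'}=\Pi_{E''}A_n\Pi_{E'}$,
$$\|A_n\Pi_{E'}\|^2\le\|A_n^*\Pi_{E''}\|^2\le\|A_n\Pi_{E''}\|^2+c_n .$$
Iterating until the energy becomes negative, we find that $\|A_n\Pi_E\|^2$ and $\|A_n^*\Pi_E\|^2$ are at most $(1+2^{1-n}E)c_n$. Summing over $n$ yields $\|A\Pi_E\|\le C\delta^{(d-1)/2}(1+E)^{k+1/2}$. A dyadic sum over $E$ completes the proof. ∎

**Proposition 4.2.** For $f\in\mathcal R$, the operators $A_s^\pm(f)$ converge pointwise on $\mathcal H^\infty$, in the topology of that space, as $s\to\infty$. Their limits $A^\pm(f)$ create the one-particle vectors
$$\xi^\pm(f)_{\ell\beta}(\omega)=(2\pi\omega)^{-1/2}e^{\pm i\pi(2\alpha+1)/4}\hat f_{\ell\beta}(\omega).$$
There are Poincaré covariant isometries $\mathcal W^\pm:\mathcal F\to\mathcal H$ such that, for $\psi=\Omega$ and for $\psi\in\mathcal K\cap\mathcal H^\infty$,
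$$A^\pm(f_1)\cdots A^\pm(f_n)\,\psi=\mathcal W^\pm\phi(\xi^\pm(f_1))\cdots\phi(\xi^\pm(f_n))\,\psi .\tag{4.2}$$

*Proof.* We treat the sign $+$ and drop it from the notation. The proof has four parts.

*1. The vacuum.* By Lemma 4.1 we may assume that $f$ contains finitely many harmonics. In the Källén–Lehmann decomposition, the component of $A_s(f)\Omega$ with energy $\omega$ and momentum of modulus $p$ is
$$\hat f_{\ell\beta}(\omega)\,p^{-1/2}\int s^{-1}\chi(r/s)\,e^{i\omega r}\sqrt{pr}\,J_\alpha(pr)\,dr,$$
and the measure at fixed mass is $p\,dp/2\omega$. The function $\sqrt x\,J_\alpha(x)$ is bounded and asymptotic to $\sqrt{2/\pi}\cos(x-\frac\pi4(2\alpha+1))$. The integral is therefore bounded. It tends to zero if $\omega>p>0$, and to $(2\pi)^{-1/2}e^{i\pi(2\alpha+1)/4}$ if $\omega=p>0$. By dominated convergence $A_s(f)\Omega\to\xi(f)$. By Lemma 4.1 and interpolation, the convergence holds in $\mathcal H^\infty$.

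*2. General vectors.* Let $\mathcal P_b$ be the algebra of polynomials supported in the cone $\{t-r>b\}$, where $b$ exceeds the $u$-support of $f$. Each $X\in\mathcal P_b$ commutes with $A_s(f)$ for large $s$. Hence
$$\lim_sA_s(f)X\Omega=X\xi(f).\tag{4.3}$$
The space $\mathcal P_b\Omega$ is dense in $\mathcal H$ by the Reeh–Schlieder theorem. It is invariant under forward time translations, so it is dense in $\mathcal H^\infty$. Lemma 4.1 now gives convergence on $\mathcal H^\infty$, and also convergence of products.

*3. Commutators.* We show that $Q=[A(f),A(f')]$ is a multiple of the identity. Since $Q$ commutes with $\mathcal P_b$ for large $b$, it suffices to show that $Q\Omega\in\mathbb C\Omega$.

Take a partition of unity $\sigma_i$ on the sphere, subordinate to $O(\delta^{1-d})$ caps of radius $\delta$ with centres $\hat x_i$. Take similar cutoffs $\tilde\sigma_i$ equal to one near $\operatorname{supp}\sigma_i$. Test functions $F_s$ with disjoint angular supports are spacelike separated for large $s$. Therefore
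$$Q=\sum_iQ_i,\qquad Q_i=[A(\sigma_if),A(\tilde\sigma_if')],\qquad\|Q_i\Omega\|\le C\delta^{d-1}.$$

Let $\mathbf P$ be the spatial momentum and $\mathbf e$ a unit vector. Differentiating $F_s$ along $\mathbf e$ replaces $f$ by $-(\mathbf e\cdot\hat x)\partial_uf$, up to $s^{-1}$ times terms covered by Lemma 4.1. So the commutator of $\mathbf e\cdot\mathbf P$ with $A(f)$ is, up to a phase, $A((\mathbf e\cdot\hat x)\partial_uf)$. For $\mathbf e\perp\hat x_i$ we have $\mathbf e\cdot\hat x=O(\delta)$ on the cap, whence $\|\mathbf e\cdot\mathbf P\,Q_i\Omega\|\le C\delta^d$.

Let $E_i$ project onto the momenta within distance $\sqrt\delta$ of the line $\mathbb R\hat x_i$. Then $\|(1-E_i)Q_i\Omega\|\le C\delta^{d-1/2}$. For a unit vector $\Psi$ this gives
$$|\langle\Psi,Q\Omega\rangle|\le C\Big(\delta^{d-1}\sum_i\|E_i\Psi\|^2\Big)^{1/2}+C\sqrt\delta .$$
A momentum of modulus at least $\epsilon$ is selected by a fraction $O((\sqrt\delta/\epsilon)^{d-1})$ of the projections $E_i$. So the right side tends to zero with $\delta$ if $\Psi$ has spectral support in $|\mathbf P|\ge\epsilon$. Thus $Q\Omega$ is invariant under spatial translations. By the cluster property it is a multiple of $\Omega$.

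*4. Fock structure.* The dyadic series in the proof of Lemma 4.1 splits $A(f)$ into an energy-lowering part, which annihilates $\Omega$, and its adjoint. These parts have scalar commutators by part 3. Hence the vacuum expectation values obey Wick's rule with two-point function $\langle\xi(f),\xi(f')\rangle$. This defines $\mathcal W$ and proves (4.2) for $\psi=\Omega$ and for $\psi\in\xi(\mathcal R)$. The right side of (4.2) is continuous in $\psi\in\mathcal K$ and the left side is closable, so the identity extends.

In momentum space, $\xi(f)$ is a constant multiple of $|\mathbf p|^{(1-d)/2}\hat f(|\mathbf p|,\hat p)$. It follows that $\xi(\mathcal R)$ is Poincaré invariant. Since (4.3) determines $A(f)$ from $\xi(f)$, the map $\mathcal W$ is covariant. ∎

The S-matrix of the flat limit is $S=(\mathcal W^+)^*\mathcal W^-$.

### 4.2. Boundary correlation functions

We use the symbol $T_R^\pm(f)$ also for an arbitrary self-adjoint extension of (3.3). If there is none in $\mathcal H_R$, we take one in $\mathcal H_R\oplus\mathcal H_R$, where Definition 3.2 applies unchanged.

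**Theorem 4.3** (The S-matrix from boundary correlation functions). *Consider a regular family with a massless particle. If $\Psi_R\to\mathcal W^\pm\psi$ with $\psi\in\mathcal F$, and $h$ is bounded and continuous, then*
$$h\big(T_R^\pm(f)\big)\Psi_R\to\mathcal W^\pm h\big(\phi(\zeta^\pm(f))\big)\psi .\tag{4.4}$$
*In particular,*
$$\lim_{R\to\infty}\big\langle\Omega_R,\,e^{-iT_R^+(f)}e^{iT_R^-(f')}\Omega_R\big\rangle=\big\langle e^{i\phi(\zeta^+(f))}\Omega,\;S\,e^{i\phi(\zeta^-(f'))}\Omega\big\rangle,\tag{4.5}$$
*and these limits determine $S$. If in addition $\|T_R^+(f)^{n+1}\Omega_R\|$ and $\|T_R^-(f')^{n'+1}\Omega_R\|$ are bounded, then*
$$\lim_{R\to\infty}\big\langle\Omega_R,\,T_R^+(f)^nT_R^-(f')^{n'}\Omega_R\big\rangle=\big\langle\phi(\zeta^+(f))^n\Omega,\;S\,\phi(\zeta^-(f'))^{n'}\Omega\big\rangle .\tag{4.6}$$

*Proof.* We treat the sign $+$; the other follows by reflecting the time. Write $T_R=T_R^+(f)$ and $\zeta=\zeta^+(f)$. Let $\Gamma$ be the graph limit of $T_R$, and let $b$ exceed the $u$-support of $f$.

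By (2.1), a causal curve from $(t,r\hat y)$ needs a time at least $\pi R/2-r$ to reach the boundary. If $t-r>b$, it arrives after the time band in which $T_R$ is localized. So for $X\in\mathcal P_b$ and large $R$, relative locality gives
$$T_RX_R\Omega_R=X_RT_R\Omega_R .$$
By Lemmas 3.6 and 3.3(i), the right side converges to $X\zeta$. Thus $(X\Omega,X\zeta)\in\Gamma$ for every $X\in\mathcal P_b$.

Let $\mathcal R_b$ consist of the elements of $\mathcal R$ supported in $u>b$. For $f_i\in\mathcal R_b$, the product $A_s^+(f_1)\cdots A_s^+(f_n)$ lies in $\mathcal P_b$. Since $\Gamma$ is closed, Proposition 4.2 shows that
$$(\mathcal W^+Y\Omega,\ \mathcal W^+Y\zeta)\in\Gamma\tag{4.7}$$
for every polynomial $Y$ in the fields $\phi(\eta)$ with $\eta\in\xi^+(\mathcal R_b)$.

Apply the symmetry of $\Gamma$ to the pairs with $Y=1$ and $Y=\phi(\eta)$. This gives $\langle\zeta,\eta\rangle=\langle\eta,\zeta\rangle$, so $\phi(\zeta)$ commutes with $Y$. Hence $Y\zeta=\phi(\zeta)Y\Omega$.

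The complex span of $\xi^+(\mathcal R_b)$ is dense in $\mathcal K$, because a distribution in $u$ with only positive frequencies cannot vanish on a half-line unless it is zero. The vectors $Y\Omega$ therefore form the algebraic symmetric tensor algebra over a dense subspace of $\mathcal K$, which is a core for $\phi(\zeta)$. By (4.7), Lemma 3.3(ii) applies on $\mathcal H'=\mathcal W^+\mathcal F$ and gives (4.4).

Equation (4.5) is the case $h(x)=e^{ix}$. It determines $S$ because the coherent vectors occurring in it are total in $\mathcal F$. For (4.6), multiply $x^n$ by a continuous cutoff at $|x|\sim\Lambda$. The bound on the next moment makes the resulting error $O(\Lambda^{-1})$, uniformly in $R$, and (4.4) applies to the truncated function. ∎

### 4.3. Evolution over half a period

We now add the massive case, in which $\mathcal W^\pm$ are the covariant isometries given by the Haag–Ruelle theorem [2, 17]. We use that theorem in the following form. Let $\psi_1,\dots,\psi_n$ be smooth wave functions with disjoint compact supports, and let $\omega=\sqrt{m^2+\mathbf p^2}$. Let $h\in C_c^\infty(\mathbb R)$ have small support and satisfy $h(0)=1$. Then
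$$\mathcal W^\pm a^*(\psi_1)\cdots a^*(\psi_n)\Omega=\lim_{s\to\pm\infty}\Phi(G_{1,s})\cdots\Phi(G_{n,s})\Omega,\tag{4.8}$$
where $\hat G_{i,s}(p)=\psi_i(\mathbf p)\,h(p^0-\omega)\,e^{i(p^0-\omega)s}$. As before, $S=(\mathcal W^+)^*\mathcal W^-$.

We first construct AdS wave packets. Put $\lambda(t)=R\sin(t/R)$. For $\mathbf v\in\mathbb R^d$ let $v^0=\sqrt{1+\mathbf v^2}$ and
$$q_{\mathbf v}=\sqrt{1+r^2/R^2}\,\Big[\cos(t/R)+\frac iR\big(v^0\lambda(t)-\mathbf v\cdot\mathbf z\big)\Big].$$
This is a Lorentz boost of $q_0=(y^{d+1}+iy^0)/R$, so $|q_{\mathbf v}|\ge1$. We fix $\log q_{\mathbf v}$ by continuity from the value zero at the origin. For $b\in C_c^\infty(\mathbb R^d)$ define
$$w=\int b(\mathbf v)\,q_{\mathbf v}^{-\Delta_R}\,d^dv .$$
A check on a function or on a Fock vector denotes reversal of all spatial arguments or momenta. Thus $\check w$ is the packet built from $\check b(\mathbf v)=b(-\mathbf v)$.

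**Lemma 4.4.** Let $\Delta_R/R\to m>0$.

(i) One has $Kw=0$ and $w(t+\pi R,\mathbf x)=e^{-i\pi\Delta_R}\check w(t,\mathbf x)$.

(ii) On $\{r\le LR\}$ all derivatives of $w$ are bounded uniformly in $R$. Locally smoothly, $w\to\int b(\mathbf v)e^{-im(v^0t-\mathbf v\cdot\mathbf x)}d^dv$.

(iii) Consider the points of $\{r\le LR\}$ at which $\mathbf z/\lambda(t)$ stays at a fixed positive distance from $\{\mathbf v/v^0:\mathbf v\in\operatorname{supp}b\}$. There, all derivatives of $w$ are $O(|\lambda(t)|^{-N})$ for every $N$, uniformly in $R$.

*Proof.* The function $q_0^{-\Delta_R}$ is the lowest mode of $K$, so its boosts solve $Kw=0$. Moreover $q_{\mathbf v}(t+\pi R,\mathbf x)=-q_{-\mathbf v}(t,\mathbf x)$, and the argument increases by $\pi$. This proves (i).

On $\{r\le LR\}$ we have $1\le|q_{\mathbf v}|\le C$, and all spacetime derivatives of $q_{\mathbf v}$ are $O(R^{-1})$. Hence each spacetime derivative of $q_{\mathbf v}^{-\Delta_R}$ equals $q_{\mathbf v}^{-\Delta_R}$ times a factor that is bounded together with all its $\mathbf v$-derivatives. Since $R\log q_{\mathbf v}\to i(v^0t-\mathbf v\cdot\mathbf x)$ locally smoothly, (ii) follows.

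For (iii), compute
$$\nabla_{\mathbf v}(\Delta_R\log q_{\mathbf v})=\frac{i\Delta_R}{R}\,\frac{\sqrt{1+r^2/R^2}}{q_{\mathbf v}}\,\Big(\lambda(t)\frac{\mathbf v}{v^0}-\mathbf z\Big).$$
Its modulus is at least $c|\lambda(t)|$. All higher $\mathbf v$-derivatives are $O(|\lambda(t)|)$, and $|q_{\mathbf v}^{-\Delta_R}|\le1$. Repeated integration by parts in $\mathbf v$ gives the claim. ∎

**Theorem 4.5** (The S-matrix from the dilatation operator). *Consider a regular family with a massive or a massless particle, and let $\psi\in\mathcal F$ be an $n$-particle vector. Then*
$$\Psi_R\to\mathcal W^+\psi\quad\Longrightarrow\quad e^{-i\pi(D_R-n\Delta_R)}\,\Psi_R\to\mathcal W^-\check\psi .$$
*Consequently, if also $\Psi_R'\to\mathcal W^+\psi'$ with $\psi'\in\mathcal F$, then*
$$\langle\psi',S\check\psi\rangle=\lim_{R\to\infty}\big\langle\Psi_R',\,e^{-i\pi(D_R-n\Delta_R)}\,\Psi_R\big\rangle .$$

*Proof.* Since the operators are unitary, it suffices to treat a total set of vectors, with one approximating sequence for each.

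*Massless case.* By time covariance, $T_R^+(f)=e^{i\pi D_R}T_R^-(f)e^{-i\pi D_R}$, and we choose the extensions compatibly. Thus
$$e^{-i\pi D_R}e^{iT_R^+(f)}\Omega_R=e^{iT_R^-(f)}\Omega_R .$$
By (3.4), $\zeta^-(f)=e^{-i\pi\Delta}\check\zeta^+(f)$. Theorem 4.3 then shows that $e^{-i\pi D_R}$ acts on a total set of outgoing coherent vectors, in the limit, as $\mathcal W^-(\mathcal W^+)^*$ composed with the second quantization of $\xi\mapsto e^{-i\pi\Delta}\check\xi$. This is the claim.

*Massive case.* Take $b_1,\dots,b_n$ with disjoint supports, and let $w_1,\dots,w_n$ be the corresponding packets. Choose smooth functions $\sigma_i$ with disjoint compact supports in the open unit ball, equal to one near $\{\mathbf v/v^0:\mathbf v\in\operatorname{supp}b_i\}$. Let $0<\delta<1/10$ be smaller than one tenth of the least distance between these supports. Let $\theta$ be smooth, zero on $(-\infty,0]$ and one on $[1,\infty)$. For $|\lambda(s)|\ge1$ define
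$$\theta_s(t)=\theta\Big(\frac{t-s}{\delta|\lambda(s)|}\Big),\qquad F_{i,s}=\sigma_i\big(\mathbf z/\lambda(t)\big)\,K(\theta_sw_i),$$
$$\Psi_R(s)=\Phi_R(F_{1,s})\cdots\Phi_R(F_{n,s})\Omega_R .$$
Each $F_{i,s}$ is supported in a set of diameter $O(|\lambda(s)|)$ inside $\{r\le LR\}$, for a fixed $L$, and has bounded derivatives. We show in three steps that $\Psi_R(s)$ is almost constant between two collisions. The symbol $O(\lambda^{-\infty})$ denotes a bound by every negative power of $\lambda=\lambda(s)$, uniform in $R$ and $s$.

*1. One particle.* Let $0<s\le s'\le s+\delta\lambda$, with $\lambda$ large. Drop the index $i$ and put $\gamma=\sigma\cdot(\theta_s-\theta_{s'})$. Then
$$F_s-F_{s'}=K(\gamma w)-[K,\sigma]\,(\theta_s-\theta_{s'})w .$$
The last term is $O(\lambda^{-\infty})$, with all derivatives, by Lemma 4.4(iii).

The derivatives of $\gamma$ of order $j$ are $O(\lambda^{-j})$. For any solution $w'$ and any function $\gamma'$, equation (2.2) gives
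$$K(\gamma'w')=\sum\pm\big(2(Z\gamma')(Zw')+(Z^2\gamma')\,w'\big),$$
where $Z$ runs over the fields $R^{-1}Z_{AB}$. Each $Zw'$ is again a solution. By induction and Lemma 4.4(ii), $K^N(\gamma w)=O(\lambda^{-N})$ with all derivatives. Now (3.2) and (3.1) imply
$$\|(1+H_R)^j\,\Phi_R(F_s-F_{s'})\Omega_R\|=O(\lambda^{-\infty})\tag{4.9}$$
for $j=0$. The case of general $j$ follows by interpolation with (3.1).

*2. Several particles.* The supports of all $F_{i,s}$ and $F_{i,s'}$ lie in a time interval of length $3\delta\lambda$. For different indices $i$, their $\mathbf z$-coordinates differ by more than $3\delta\lambda$. By (2.1) the corresponding operators commute.

Expand $\Psi_R(s)-\Psi_R(s')$ as a telescopic sum, and move each difference $\Phi_R(F_{i,s}-F_{i,s'})$ next to the vacuum. By (3.1), the remaining factors cost only a power of $\lambda$. So (4.9) gives $\|\Psi_R(s)-\Psi_R(s')\|=O(\lambda^{-\infty})$.

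Fix a large $T$, and go from $T$ to $\pi R-T$ in steps of length $\delta\lambda(s)$, shortening the last one. Since $\lambda(t)\ge\frac2\pi\min(t,\pi R-t)$,
$$\|\Psi_R(T)-\Psi_R(\pi R-T)\|\le\frac CT+C\int_T^{\pi R-T}\frac{dt}{\lambda(t)^2}\le\frac CT ,\tag{4.10}$$
uniformly for large $R$.

*3. The endpoints.* By Lemma 4.4(i) and $\lambda(t+\pi R)=-\lambda(t)$,
$$F_{i,\pi R-T}(t+\pi R,\mathbf x)=e^{-i\pi\Delta_R}\check F_{i,-T}(t,\mathbf x),$$
where $\check F$ is built from $\check b_i$ and $\check\sigma_i$. With the analogous notation for the product vector, (4.10) becomes
$$\big\|e^{-i\pi(D_R-n\Delta_R)}\Psi_R(T)-\check\Psi_R(-T)\big\|\le C/T .\tag{4.11}$$

For fixed $T$, the test functions $F_{i,\pm T}$ converge in $C_c^\infty$ to their Minkowski versions, in which $\lambda(t)=t$ and $\mathbf z=\mathbf x$. Hence $\Psi_R(T)\to\Psi_\infty(T)$ and $\check\Psi_R(-T)\to\check\Psi_\infty(-T)$.

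It remains to identify the limits of these vectors. In Minkowski spacetime, the Fourier transform of $K(\theta_sw_i)$ is
$$i\,(2\pi/m)^d\,(p^0+\omega)\,b_i(\mathbf p/m)\,\widehat{\partial_t\theta_s}(p^0-\omega).$$
Because the mass shell is isolated, $\Phi(F_{i,s})\Omega=\psi_i+O(|s|^{-\infty})$, where $\psi_i=2i\omega(2\pi/m)^db_i(\mathbf p/m)$. The functions $G_{i,s}$ of (4.8) create the same vectors. By non-stationary phase they are supported, up to $O(|s|^{-\infty})$, where $|t-s|\le\delta|s|$ and $\mathbf x/t\in\operatorname{supp}\sigma_i$. The telescoping argument of step 2 shows that the two products have the same limits. Thus, with $\psi=a^*(\psi_1)\cdots a^*(\psi_n)\Omega$,
$$\Psi_\infty(T)\to\mathcal W^+\psi,\qquad\check\Psi_\infty(-T)\to\mathcal W^-\check\psi\qquad(T\to\infty).$$
Letting first $R\to\infty$ and then $T\to\infty$ in (4.11) proves the theorem for these $\psi$. They are total in the $n$-particle space. ∎

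### 4.4. Phase shifts

Let $d\ge2$. The two-particle subspace of $\mathcal F$ decomposes without multiplicity according to the invariant mass $M>2m$ and the even spin $\ell$, where $m=0$ in the massless case. The compression of $S$ to this subspace is multiplication by a function $S_\ell(M)$, with $|S_\ell|\le1$. For $d=2$ we fix one sign of the spin, and $\ell,\ell'$ denote moduli.

Let $\psi$ be a two-particle unit vector of spin $\ell$ which is invariant under rotations, and let $\mu$ be its distribution of $M$. Every absolutely continuous probability measure on $(2m,\infty)$ arises in this way. A rotation invariant function of two momenta is unchanged when both are reversed, so $\check\psi=\psi$. Averaging over rotations, we may choose rotation invariant unit vectors $\Psi_R\to\mathcal W^+\psi$.

At level $j$, a lowest weight representation is a quotient of the tensor product of $\operatorname{Sym}^j\mathbb C^d$ with the primary multiplet. It can contain a rotation invariant vector only if the primary is symmetric traceless, of spin $\ell'\equiv j\pmod 2$. The decomposition of $\Psi_R$ therefore defines a probability measure $\mu_R$ on the dimensions and spins $(\Delta',\ell')$ of such primaries. On the corresponding component of $\Psi_R$,
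$$e^{-i\pi D_R}=e^{-i\pi(\Delta'-\ell')}.\tag{4.12}$$

**Theorem 4.6** (Phase shift formula). *Under the hypotheses of Theorem 4.5, $\mu_R\{\ell'=\ell\}\to1$, and the distribution of $\Delta'/R$ under $\mu_R$ converges weakly to $\mu$. For every bounded continuous function $h$,*
$$\lim_{R\to\infty}\int h(\Delta'/R)\,e^{-i\pi(\Delta'-2\Delta_R-\ell)}\,d\mu_R=\int h(M)\,S_\ell(M)\,d\mu(M).\tag{4.13}$$
*Suppose moreover that $S_\ell=e^{2i\delta_\ell}$ on the support of $\mu$, with $\delta_\ell$ real and continuous on $\mathbb R$. Then, outside a set whose $\mu_R$-measure tends to zero,*
$$\Delta'=2\Delta_R+2n+\ell-\frac2\pi\,\delta_\ell(\Delta'/R)+o(1),\qquad n\in\mathbb Z .\tag{4.14}$$

*Proof.* On polynomial vectors, the operators $R^{-2}\mathsf C_2$ and $R^{-2}\mathsf C_4$ act by differentiating the test functions. By Section 2 they converge there to the two Poincaré Casimir operators. The polynomial vectors form a dense, Poincaré invariant space of smooth vectors, so they are a core for both [26].

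By Lemma 3.3(ii), the joint distribution of $(c_2/R^2,c_4/R^2)$ under $\mu_R$ converges weakly to that of $(M^2,M^2\ell(\ell+d-2))$ under $\mu$. Here $M>0$ almost surely.

Unitarity gives $\Delta'\ge\ell'$. If $c_2/R^2$ stays in a compact subset of $(0,\infty)$, then (2.3) forces $\Delta'\ge cR$. If $c_4/R^2$ is bounded as well, then $\ell'$ is bounded. In that case $\Delta'/R=\sqrt{c_2}/R+o(1)$ and $c_4/c_2=\ell'(\ell'+d-2)+o(1)$. Since the spin is discrete, the first two assertions follow.

By (4.12), the integral on the left of (4.13) equals
$$\big\langle\bar h\big(|\mathsf C_2|^{1/2}/R\big)\Psi_R,\;e^{-i\pi(D_R-2\Delta_R)}\Psi_R\big\rangle+o(1).$$
By Lemma 3.3(ii) and Theorem 4.5, this converges to $\langle\bar h(M)\psi,S\psi\rangle$, which is the right side of (4.13).

Finally, take $h=e^{-2i\delta_\ell}$. The integrand on the left of (4.13) then has modulus one, and its integral tends to one. It therefore tends to one in probability, which is (4.14). ∎

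**Remark 4.7.** Formula (4.13) has the form proposed in [23]. The weights there are rescaled squares of operator product coefficients, whereas ours are overlaps with a scattering state. The relation (4.14) involves only scaling dimensions.

## 5. Conclusions

Three questions remain open. The first is to verify Definitions 3.1 and 3.4 in an interacting model. The natural candidates are the weakly coupled $P(\phi)_2$ and $\phi^4_3$ theories, for which one needs estimates uniform in the radius.

The second concerns ordinary correlation functions of the boundary primary. For massless particles, (4.5) needs no further assumption, but (4.6) requires bounded moments, and we do not know whether these follow from (A2). For massive particles we recover the S-matrix from the dilatation operator, and we make no claim about correlation functions of the primary itself. These are expected to diverge in some kinematical regions [20].

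The third is the extension to gauge fields and gravity, where the bulk observables are not local. The proof of Theorem 4.3 uses only that boundary operators commute with the observables in a forward light cone, and this property may survive in some of these theories.
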